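\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\silt}{\operatorname{silt}\nolimits}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
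\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\proj}[1]{{\rm proj}\text{-}#1}
\newcommand{\modu}[1]{{\rm mod}\text{-}#1}

\begin{document}

\title{A short proof of the transitivity of silting mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 16E35, 16G10, 18G80}

\begin{abstract}
Aihara and Iyama proved that iterated irreducible silting mutation is transitive
for local, hereditary and canonical algebras. In the last two cases they relied on
the transitivity of the braid group action on exceptional sequences, due to
Crawley-Boevey, Ringel and Kussin-Meltzer. We give a direct proof which does not
use those theorems, treats hereditary and canonical algebras together, and works
over any field. Its main step is a descent on one integer attached to two
exceptional objects. The theorems on the braid group action follow from the same
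argument.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Mutation produces new objects from a given one by exchanging one summand at a time,
and a basic problem for each kind of mutation is whether every object can be reached
in this way. Aihara-Iyama \cite{AI} introduced mutation of silting objects and
settled this problem for three classes of algebras. The purpose of this paper is to
give a simpler proof of their result.

\begin{theorem}\cite[Theorem 1.2]{AI}\label{main}
Let $A$ be a finite dimensional algebra over a field $k$ which is local, hereditary
or canonical. Then any two basic silting objects in $\Kb(\proj A)$ are related by a
finite sequence of irreducible silting mutations.
\end{theorem}

The local case is elementary (Proposition \ref{local}). In the other two cases the
proof in \cite[Section 3]{AI} realizes mutations of exceptional sequences by silting
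mutations, and then quotes the transitivity of the braid group action on full
exceptional sequences. Most of the work lies in the quoted result. It is due to
Crawley-Boevey \cite{C} for path algebras, to Ringel \cite{R2} for hereditary artin
algebras, to Meltzer \cite{M} for weighted projective lines, and to Kussin-Meltzer
\cite{KM} for exceptional curves over any field. Meltzer's proof builds on the case
of path algebras. Alvares-Marcos-Meltzer \cite{AMM} removed this dependence over
algebraically closed fields, using reduction of ranks, the Riemann-Roch formula and
the structure of tubes.

These proofs make an exceptional sequence smaller, as measured by length or rank,
until it takes a form which can be recognized. Both the measure and the final form
depend on the category. We measure instead one exceptional object $X$ against
another one $S$, by the integer
\[w(X,S):=\frac{\dim_k\Hom^*(X,S)\cdot\dim_k\Hom^*(S,X)}{\dim_k\End(X)}.\]
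It vanishes exactly when $X$ and $S$ form an exceptional pair in some order, so there
is no final form to analyze. Under a vanishing condition which the process preserves,
a single approximation triangle replaces $X$ by a neighbour with smaller $w$
(Lemma \ref{descent}). We deduce that any two exceptional objects are joined by a chain
of exceptional pairs (Theorem \ref{chain}). An induction on perpendicular categories
then gives Theorem \ref{main} (Theorem \ref{transitivity}), and also the
transitivity for exceptional sequences (Corollary \ref{braid}).

We need only one fact about hereditary and canonical algebras, which is also the
starting point in \cite{AI}.
\begin{itemize}
\item[(PH)] There is a $k$-linear triangle equivalence $\Kb(\proj A)\simeq\Db(\HH)$,
where $\HH$ is a hereditary abelian $k$-category with finite dimensional $\Hom$ and
$\Ext^1$ spaces.
\end{itemize}
For hereditary $A$ one takes $\HH=\modu A$. For canonical $A$ one takes the coherent
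sheaves on a weighted projective line \cite{GL} or, for the general canonical algebras
of \cite{R1}, on an exceptional curve \cite{LP} (see also \cite[Section 1]{BBNS}).
Apart from (PH) and the generalities recalled at the beginning of
subsection \ref{hereditary}, everything is proved below. In particular we use neither
Auslander-Reiten theory, nor silting reduction, nor a description of the categories of
rank two. The proof applies to every algebra satisfying (PH), without appeal to the
classification of Happel-Reiten \cite{HRe}.

Several ingredients come from earlier work. The material of section
\ref{preliminaries} is known, and we indicate its sources there. Induction on
perpendicular categories is used in \cite{C,M}, and for silting objects in \cite{DF}.
The plan of first joining indecomposable objects by chains and then using induction
appears for cluster tilting objects in Fu-Geng \cite{FG}, who construct the chains
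separately for modules and for sheaves. The closest precedent for our descent is
Hubery's study \cite{Hu} of the cluster complex of a hereditary artin algebra. He
compares an exceptional module with its Bongartz complement and the dual one, using
a length normalized by the endomorphism ring. Our triangle is a version of Bongartz's
construction with $S$ in place of the algebra. What appears to be new is the
descent on $w$ and the resulting uniform proof of Theorem \ref{chain}.

\medskip
\noindent
{\bf Notations }
Let $\TT$ be a Krull-Schmidt triangulated $k$-category. For $X,Y\in\TT$ we put
\[\Hom^*(X,Y):=\bigoplus_{i\in\Z}\Hom(X,Y[i]),\qquad h(X,Y):=\dim_k\Hom^*(X,Y).\]
As in \cite{AI}, a formula such as $\Hom(X,Y[\neq1])=0$ stands for $\Hom(X,Y[i])=0$
for all $i\neq1$. For an object or a collection of objects $\XX$, we write $\add\XX$
for its additive closure and $\thick\XX$ for the thick subcategory it generates.
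Our perpendicular categories involve all shifts, so that
\[\XX^\perp:=\{N\in\TT\ |\ \Hom^*(\XX,N)=0\}\]
is a thick subcategory of $\TT$, equal to $(\thick\XX)^\perp$.

\section{Silting objects and exceptional sequences}\label{preliminaries}

\subsection{Definitions and local algebras}

We begin with the two classes of objects which we shall compare.

\begin{definition}
\begin{itemize}
\item[(a)] An object $M\in\TT$ is \emph{presilting} if $\Hom(M,M[>0])=0$, and
\emph{silting} if moreover $\thick M=\TT$. We write $\silt\TT$ for the set of
isomorphism classes of basic silting objects.
\item[(b)] An object $X$ is \emph{exceptional} if $\End(X)$ is a division algebra and
$\Hom(X,X[\neq0])=0$. A sequence $(E_1,\ldots,E_n)$ of exceptional objects is an
\emph{exceptional sequence} if $E_i\in E_j^\perp$ for $i<j$. It is \emph{full} if it
generates $\TT$ as a thick subcategory, and an \emph{exceptional pair} if $n=2$.
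\end{itemize}
\end{definition}

Call two basic silting objects \emph{adjacent} if they can be written as $U\oplus X$
and $U\oplus Y$, with $X$ and $Y$ indecomposable, so that there is a triangle
\[X\xrightarrow{f}B\xrightarrow{g}Y\to X[1]\quad\mbox{with }B\in\add U.\]
Then $f$ is a left $\add U$-approximation since $\Hom(Y,U[1])=0$, and $g$ is a right
$\add U$-approximation since $\Hom(U,X[1])=0$. By the definition of mutation,
$U\oplus Y$ is therefore an irreducible left mutation of $U\oplus X$, and $U\oplus X$
is an irreducible right mutation of $U\oplus Y$. Adjacency makes $\silt\TT$ a graph,
and for Theorem \ref{main} it suffices to show that this graph is connected.

\begin{proposition}\label{local}
If $A$ is local, then $\silt\Kb(\proj A)=\{A[i]\ |\ i\in\Z\}$, and this graph is
connected.
\end{proposition}

\begin{proof}
Represent a basic silting object $M$ by a complex of free modules whose differentials
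are matrices over the radical of $A$. Let $M^a$ and $M^b$ be its first and last
non-zero terms. Any map $M^a\to M^b$ defines a chain map $M\to M[b-a]$. If its matrix
has an entry $1$, this chain map is not null-homotopic. Hence $a=b$ and
$M\simeq A[-a]$. The triangle $A[i]\to0\to A[i+1]\to A[i+1]$ shows that $A[i]$ and
$A[i+1]$ are adjacent.
\end{proof}

\subsection{Hereditary categories}\label{hereditary}

\emph{From now on $\HH$ is a hereditary abelian $k$-category with finite dimensional
$\Hom$ and $\Ext^1$ spaces, and $\TT$ is a thick subcategory of $\Db(\HH)$.}
This setting is stable under passing to thick subcategories and to opposite categories.

We recall the following standard facts. Every object of $\Db(\HH)$ is the direct sum
of its shifted cohomologies, and $\Hom(\HH,\HH[\neq0,1])=0$. Thus $\TT$ is
Krull-Schmidt, its indecomposable objects are shifts of objects of $\HH$, and $h(X,Y)$
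is always finite. Moreover $\Ext^1$ is right exact in each variable. Hence
$\Ext^1(X,Y)=0$ remains true when $X$ is replaced by a subobject or $Y$ by a quotient.

The next lemma is due to Happel-Ringel \cite[Lemma 4.1]{HRi}, whose argument we recall.

\begin{lemma}\label{HR}
Let $X,Y\in\HH$ be indecomposable.
\begin{itemize}
\item[(a)] If $\Ext^1(Y,X)=0$, then any non-zero $f:X\to Y$ is a monomorphism or an
epimorphism.
\item[(b)] If $\Ext^1(X,X)=0$, then $X$ is exceptional.
\item[(c)] If $X$ and $Y$ are exceptional and $\Ext^1(Y,X)=0$, then $\Hom(X,Y)=0$ or
$\Ext^1(X,Y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p:X\to I$ be the epimorphism onto the image of $f$. By right exactness,
$\xi:0\to I\to Y\to Y/I\to0$ is the push-out along $p$ of an exact sequence
$\eta:0\to X\xrightarrow{u}W\to Y/I\to0$. The push-out square gives an exact sequence
$0\to X\to I\oplus W\to Y\to0$, which splits. So $1_X=ap+bu$ for some $a$ and $b$, and
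one of $ap$, $bu$ is invertible because $\End(X)$ is local. In the first case $f$ is a
monomorphism. In the second case $\eta$ splits, hence so does $\xi$, and $I=Y$.

(b) By (a), a non-zero element of the finite dimensional local algebra $\End(X)$ is not
nilpotent. Hence it is invertible.

(c) If $\Hom(X,Y)\neq0$, then by (a) the space $\Ext^1(X,Y)$ is a quotient of
$\Ext^1(Y,Y)=0$ or of $\Ext^1(X,X)=0$.
\end{proof}

We also reprove the passage between silting objects and exceptional sequences
(cf. \cite[Corollary 4.2]{HRi} and \cite[Propositions 3.5 and 3.11]{AI}).

\begin{lemma}\label{order}
\begin{itemize}
\item[(a)] The pairwise non-isomorphic indecomposable summands of a presilting object
$M$ form an exceptional sequence in a suitable order.
\item[(b)] Let $U$ and $V$ be basic presilting objects with $U\in V^\perp$. Then
$U\oplus V[a]$ is basic and presilting for $a\gg0$. If it is presilting for some $a$,
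then it is so for $a+1$.
\item[(c)] If $\TT$ has a full exceptional sequence, then $\silt\TT$ is not empty.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $M$ is basic and that $M=\bigoplus_{i\le0}M_i[i]$ with
$M_i\in\HH$ and $M_0\neq0$. Its indecomposable summands are exceptional by
Lemma \ref{HR}(b). By induction it suffices to find one of them, $X$, such that all the
others lie in $X^\perp$. For $i<0$ we have $\Hom(M_0,M_i)=0=\Ext^1(M_0,M_i)$ since $M$
is presilting. Also $\Ext^1(M_0,M_0)=0$. So we only need an indecomposable summand of
$M_0$ having no non-zero morphism to another one.

If none exists, there is a cycle of non-zero non-isomorphisms between indecomposable
summands of $M_0$. By Lemma \ref{HR}(a) each is a proper monomorphism or a proper
epimorphism. A proper epimorphism cannot be followed by a proper monomorphism, as the
composite would be non-zero and neither monic nor epic. Thus all arrows of the cycle
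are monic or all are epic. Their composite is then a non-zero endomorphism, hence
invertible. So the first arrow is a split monomorphism between indecomposable objects,
a contradiction.

(b) The sum is basic since $\Hom^*(V,U)=0$, and it is presilting exactly when
$\Hom(U,V[>a])=0$.

(c) Apply (b) repeatedly.
\end{proof}

\subsection{Perpendicular categories}

Let $X\in\TT$ be exceptional and $M\in\TT$. For each $i$ choose a basis of
$\Hom(X[i],M)$ over $\End(X)$, with $t_i$ elements say. These bases give a triangle
\begin{equation}\label{projection}
X_M\to M\to L_XM\to X_M[1],\qquad X_M:=\bigoplus_{i\in\Z}X[i]^{t_i}.
\end{equation}
The functor $\Hom^*(X,-)$ sends its first morphism to an isomorphism, so
$L_XM\in X^\perp$. The following consequences go back to Gorodentsev-Rudakov \cite{GR}
and Bondal \cite{B}.

\begin{lemma}\label{perp}
Let $(E_1,\ldots,E_r,E)$ be an exceptional sequence in $\TT$. Put
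$\EE:=\thick(E_1\oplus\cdots\oplus E_r)$ and $LM:=L_{E_1}\cdots L_{E_r}M$ for $M\in\TT$.
\begin{itemize}
\item[(a)] $(LE,E_1,\ldots,E_r)$ is an exceptional sequence which generates the same
thick subcategory as the given one, and $\Hom(E,LE)\neq0$.
\item[(b)] $(E_1,\ldots,E_r,E)$ is full if and only if $\EE=E^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i<j$ the operation $L_{E_i}$ preserves $E_j^\perp$. Hence $LM\in\EE^\perp$, and
the octahedral axiom gives a triangle $M'\to M\xrightarrow{u}LM\to M'[1]$ with
$M'\in\EE$.

(a) Take $M=E$. Since $\Hom^*(E,\EE)=0=\Hom^*(\EE,LE)$, composition with $u$ gives
\[\Hom^*(E,E)\simeq\Hom^*(E,LE)\simeq\Hom^*(LE,LE),\]
and the composite is an isomorphism of graded algebras. Together with the triangle this
proves (a).

(b) If $\EE=E^\perp$, then \eqref{projection} for $X=E$ shows that the sequence is
full. Conversely suppose that it is full, and let $M\in E^\perp$. Then
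$LM\in\EE^\perp\cap E^\perp=0$, so $M\simeq M'\in\EE$.
\end{proof}

\section{Chains of exceptional pairs}

This section contains the main part of the argument. Let $\sim$ be the smallest
equivalence relation on the isomorphism classes of exceptional objects of $\TT$ such
that $X\sim X[1]$ for all $X$, and $Y\sim X$ for every exceptional pair $(Y,X)$ in $\TT$.

\begin{theorem}\label{chain}
If $\TT$ has a full exceptional sequence, then $X\sim S$ holds for all exceptional
objects $X,S\in\TT$.
\end{theorem}

The proof rests on the following descent.

\begin{lemma}\label{descent}
Let $X,S\in\TT$ be exceptional objects such that
\begin{equation}\label{star}
\Hom(X,S[\neq0])=0\quad\mbox{and}\quad\Hom(S,X[\neq1])=0.
\end{equation}
Then $X\sim S$.
\end{lemma}

\begin{proof}
Put $e:=\dim_k\End(X)$, and let $t$ and $s$ be the dimensions of $\Hom(X,S)$ and
$\Hom(S,X[1])$ over $\End(X)$. We use induction on
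\[w(X,S)=\frac{h(X,S)\,h(S,X)}{h(X,X)}=ste,\]
for $\TT$ and $\TT^{\rm op}$ simultaneously. If $st=0$, then $X$ and $S$ form an
exceptional pair in some order. Replacing $(\TT,X,S)$ by $(\TT^{\rm op},X,S[-1])$
preserves \eqref{star}, the number $w$ and the conclusion, and it interchanges $s$ and
$t$. So we may assume $0<t\le s$.

The triangle \eqref{projection} for $M=S$ can be written as
\begin{equation}\label{Y}
Y\to X^t\xrightarrow{f}S\to Y[1]\quad\mbox{with }Y\in X^\perp.
\end{equation}
Here $Y\neq0$ since $\Hom(S,X)=0$. We apply three functors to this triangle.
First, $\Hom^*(S,-)$ gives
\begin{equation}\label{one}
\Hom(S,Y[\neq1])=0.
\end{equation}
Secondly, the map $\End(S)\to\Hom(X^t,S)$ induced by $f$ is injective, since $f\neq0$
and $\End(S)$ is a division algebra. Hence $\Hom^*(-,S)$ gives
\begin{equation}\label{two}
\Hom(Y,S[\neq0])=0\quad\mbox{and}\quad h(Y,S)=t^2e-h(S,S)<t^2e.
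\end{equation}
Thirdly, for $N\in X^\perp$ the functor $\Hom^*(-,N)$ gives
\begin{equation}\label{three}
\Hom(Y,N[i])\simeq\Hom(S,N[i+1])\quad\mbox{for all }i\in\Z.
\end{equation}

By \eqref{one} and \eqref{three} with $N=Y$, the object $Y$ is presilting. Let $Z$ be
the first term of the exceptional sequence provided by Lemma \ref{order}(a). Then
$Y\simeq Z^m\oplus Y'$ with $m\ge1$ and $\Hom^*(Y',Z)=0$. We have $Z\sim X$ since
$Z\in X^\perp$, and the pair $(Z,S)$ satisfies \eqref{star} by \eqref{one} and
\eqref{two}. Finally \eqref{three} with $N=Z$ shows $h(S,Z)=h(Y,Z)=m\,h(Z,Z)$, and
therefore
\[w(Z,S)=m\,h(Z,S)\le h(Y,S)<t^2e\le ste=w(X,S).\]
By induction $Z\sim S$, so $X\sim S$.
\end{proof}

\begin{example}
On the projective line take $X=\OO$ and $S=\OO(d)$ with $d\ge2$. Then $t=d+1>s=d-1$, so
the step is carried out in the opposite category. It uses the exact sequence
$0\to\OO^{d-1}\to\OO(1)^d\to\OO(d)\to0$ and gives $Z=\OO(1)$. The number $w$ drops from
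$d^2-1$ to $(d-1)^2-1$.
\end{example}

It remains to remove the condition \eqref{star}.

\begin{proof}[Proof of Theorem \ref{chain}]
It is enough to consider exceptional objects $X,S\in\TT\cap\HH$.

(i) We claim that $\Ext^1(X,S)=0$ implies $X\sim S$.

By Lemma \ref{HR}(c), we have $\Hom(S,X)=0$ or $\Ext^1(S,X)=0$. In the first case
Lemma \ref{descent} applies. In the second case $X\oplus S$ is presilting, and
Lemma \ref{order}(a) applies.

(ii) We claim that $\Hom(X,S)\neq0$ implies $X\sim S$.

Let $U\neq0$ be the image of the morphism $f:X^r\to S$ given by a $k$-basis of
$\Hom(X,S)$. The cone of $f$ is $S/U\oplus(\Ker f)[1]$, so $S/U$ and $U$ belong to
$\TT$. As $U$ is a quotient of $X^r$ and a subobject of $S$, we have
\[\Ext^1(X,U)=0=\Ext^1(U,S).\]
Since $\Hom(X,U)\to\Hom(X,S)$ is bijective, it follows that $\Hom(X,S/U)=0$, and hence
$\Hom(U,S/U)=0$. Now the exact sequence
\[0=\Hom(U,S/U)\to\Ext^1(U,U)\to\Ext^1(U,S)=0\]
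and Lemma \ref{HR}(b) show that any indecomposable summand $U_0$ of $U$ is exceptional.
By (i) we get $X\sim U_0\sim S$.

(iii) Fix a full exceptional sequence $(E_1,\ldots,E_r,E)$, shifted so that $E\in\HH$.
We finish the proof by showing $X\sim E$.

By (i) we may assume $\Ext^1(E,X)\neq0$. Let $F:=LE$ be the exceptional object in
Lemma \ref{perp}, which plays the role of the Serre dual of $E$. We have $F\sim E$,
because $F=E$ if $r=0$ and $F\sim E_1\sim E$ otherwise. Moreover $\Hom(E,F)\neq0$ and
$\Hom^*(E^\perp,F)=0$ by Lemma \ref{perp}. In the triangle $E_X\to X\to L_EX\to E_X[1]$,
the object $L_EX$ lies in $E^\perp$ and $E_X$ has $E[-1]$ as a summand. Hence
\[\Hom(X,F[-1])\simeq\Hom(E_X,F[-1])\neq0.\]
Let $F\in\HH[j]$. The last formula gives $j\ge1$, while $\Hom(E,F)\neq0$ gives $j\le1$.
Thus $F[-1]\in\HH$, and (ii) yields $X\sim F[-1]\sim E$.
\end{proof}

\section{Transitivity for piecewise hereditary algebras}

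In this section we turn chains of exceptional pairs into paths of silting objects.
Part (a) of the following result is included because the induction needs it.

\begin{theorem}\label{transitivity}
Assume that $\TT$ has a full exceptional sequence of length $n$.
\begin{itemize}
\item[(a)] Every exceptional object of $\TT$ is the last term of a full exceptional
sequence of length $n$.
\item[(b)] The graph $\silt\TT$ is connected.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=0$, then $\TT=0$ and $\silt\TT=\{0\}$. Let $n\ge1$, and
call an exceptional object \emph{good} if it is the last term of a full exceptional
sequence of length $n$. By assumption there is a good object.

(i) We attach a connected component $c(X)$ of $\silt\TT$ to each good object $X$.

By Lemma \ref{perp}(b), the category $X^\perp$ has a full exceptional sequence of length
$n-1$. Consider the silting objects of $\TT$ of the form
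\[U\oplus X[a]\quad\mbox{with }U\in\silt X^\perp\mbox{ and }a\in\Z.\]
They exist by Lemma \ref{order}(b)(c). For fixed $U$ they lie in one component, by
Lemma \ref{order}(b) and the triangles $X[a]\to0\to X[a+1]\to X[a+1]$. By induction any
two choices of $U$ are joined by a path $U_0,\ldots,U_\ell$ in $\silt X^\perp$. For
$a\gg0$ the objects $U_0\oplus X[a],\ldots,U_\ell\oplus X[a]$ are all silting, and the
same triangles show that they form a path in $\silt\TT$. Thus all silting objects of the
above form lie in one component, which we call $c(X)$. Clearly all shifts of $X$ are
good and give the same component.

(ii) Let $(Y,X)$ be an exceptional pair, one of whose terms is good. We claim that both
are good and that $c(X)=c(Y)$.

By Lemma \ref{HR}(c) we may shift $X$ so that $\Hom(Y,X[\neq0])=0$. With
$Z:=(L_YX)[-1]$, the triangle \eqref{projection} becomes
\begin{equation}\label{exchange}
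Z\to Y^t\to X\to Z[1].
\end{equation}
By Lemma \ref{perp}(a), $(Z,Y)$ is an exceptional pair and
\[\VV:=X^\perp\cap Y^\perp=Y^\perp\cap Z^\perp.\]
If $X$ is good, apply the induction hypothesis (a) to $Y\in X^\perp$. If $Y$ is good,
apply it to $Z\in Y^\perp$. In either case Lemma \ref{perp}(b) shows that $\VV$ has a
full exceptional sequence $\mathbf V$ of length $n-2$. By the same lemma, applied twice
to each, the sequences $(\mathbf V,Y,X)$ and $(\mathbf V,Z,Y)$ are full in $\TT$. Hence
$X$ and $Y$ are both good.

The object $Y\oplus X$ is presilting by our choice of shift. So is $Z\oplus Y$, because
\eqref{exchange} and $\Hom^*(X,Y)=0$ give $\Hom(Z,Y[i])\simeq\Hom(Y^t,Y[i])$ for all $i$.
By Lemma \ref{order}(b)(c), a sufficiently negative shift $V$ of a basic silting object
of $\VV$ makes both
\[(V\oplus Y)\oplus X\quad\mbox{and}\quad(V\oplus Z)\oplus Y\]
basic silting objects of $\TT$. The first lies in $c(X)$, the second lies in $c(Y)$, and
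they are adjacent by \eqref{exchange}. This proves the claim.

(iii) By (ii) and Theorem \ref{chain}, every exceptional object $X$ is good and $c(X)$
does not depend on $X$. In particular (a) holds. By Lemmas \ref{order}(a) and
\ref{perp}(b), every basic silting object has the form $U\oplus X$ with $X$ exceptional
and $U\in\silt X^\perp$. It therefore lies in $c(X)$, and (b) follows.
\end{proof}

The theorem of Aihara-Iyama is an immediate consequence.

\begin{proof}[Proof of Theorem \ref{main}]
The local case is Proposition \ref{local}. In the other cases we identify
$\Kb(\proj A)$ with $\TT=\Db(\HH)$ by (PH). Since $A$ is a silting object, $\TT$ has a
full exceptional sequence by Lemma \ref{order}(a). So Theorem \ref{transitivity}(b)
applies.
\end{proof}

Finally we note that the same induction recovers the transitivity theorem which
\cite{AI} quotes from \cite{C,R2,KM}.

\begin{corollary}\label{braid}
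Any two full exceptional sequences in $\TT$ are related by shifts of their terms, by
replacements of consecutive terms $(Y,X)$ with $(L_YX,Y)$, and by the inverse operations.
\end{corollary}

\begin{proof}
We use induction on the length $n$ of a fixed full exceptional sequence, the case $n=0$
being trivial. Let $X$ be exceptional. By Theorem \ref{transitivity}(a),
Lemma \ref{perp}(b) and the induction hypothesis for $X^\perp$, the full exceptional
sequences ending in a shift of $X$ lie in one class. For an exceptional pair $(Y,X)$, the
sequences $(\mathbf V,Y,X)$ and $(\mathbf V,Z,Y)$ in step (ii) above show that $X$ and
$Y$ give the same class. By Theorem \ref{chain} there is only one class.
\end{proof}

\begin{thebibliography}{BBNS}

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2) 85 (2012), 633--668; arXiv:1009.3370.

\bibitem[AMM]{AMM} E. R. Alvares, E. N. Marcos, H. Meltzer, \emph{The braid group action
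on exceptional sequences for weighted projective lines}, arXiv:2102.04584.

\bibitem[BBNS]{BBNS} B. Baumeister, I. Burban, G. Neaime, C. Schwabe, \emph{Non-crossing
partitions for exceptional hereditary curves}, arXiv:2512.01729.

\bibitem[B]{B} A. I. Bondal, \emph{Representations of associative algebras and coherent
sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

\bibitem[C]{C} W. Crawley-Boevey, \emph{Exceptional sequences of representations of
quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14 (1993), 117--124.

\bibitem[DF]{DF} W. Dai, C. Fu, \emph{A reduction approach to silting objects for derived
categories of hereditary categories}, arXiv:2011.10728.

\bibitem[FG]{FG} C. Fu, S. Geng, \emph{On cluster-tilting graphs for hereditary
categories}, arXiv:1811.04735.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising
in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273
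(1987), 265--297.

\bibitem[GR]{GR} A. L. Gorodentsev, A. N. Rudakov, \emph{Exceptional vector bundles on
projective spaces}, Duke Math. J. 54 (1987), 115--130.

\bibitem[HRe]{HRe} D. Happel, I. Reiten, \emph{Hereditary abelian categories with tilting
object over arbitrary base fields}, J. Algebra 256 (2002), 414--432.

\bibitem[HRi]{HRi} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc.
274 (1982), 399--443.

\bibitem[Hu]{Hu} A. Hubery, \emph{The cluster complex of an hereditary artin algebra},
arXiv:0812.1475.

\bibitem[KM]{KM} D. Kussin, H. Meltzer, \emph{The braid group action for exceptional
curves}, Arch. Math. (Basel) 79 (2002), 335--344.

\bibitem[LP]{LP} H. Lenzing, J. A. de la Pe\~na, \emph{Concealed-canonical algebras and
separating tubular families}, Proc. London Math. Soc. (3) 78 (1999), 513--540.

\bibitem[M]{M} H. Meltzer, \emph{Exceptional sequences for canonical algebras},
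Arch. Math. (Basel) 64 (1995), 304--312.

\bibitem[R1]{R1} C. M. Ringel, \emph{The canonical algebras}, with an appendix by
W. Crawley-Boevey, Banach Center Publ. 26, Part 1 (1990), 407--432.

\bibitem[R2]{R2} C. M. Ringel, \emph{The braid group action on the set of exceptional
sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.

\end{thebibliography}

\end{document}
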